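\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The price of anarchy of contests with arbitrary prizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how badly an all-pay contest can misallocate heterogeneous prizes among asymmetric agents. When values are known but participation may be private, we determine the price of anarchy exactly. For every prize vector, every equilibrium attains a fraction $\rho^*\approx0.8434$ of the optimal welfare, and no larger fraction can be guaranteed. Under complete information, this locates the price of anarchy within $0.0005$ of its known single-prize value. For arbitrary independent private values, we raise the guarantee for general prize vectors from $1/2$ to $5/8$. The proofs do not require solving for equilibrium. They price each prize at the value of a hypothetical entrant, which reduces the problem to one inequality for each agent.
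\end{abstract}

\section{Introduction}

Universities, employers and funding agencies often allocate positions of different quality by ranking applicants on costly effort. When the applicants are asymmetric, a strong one can afford to hold back, and a weaker one sometimes overtakes her. How much welfare can be lost in this way? For one prize and complete information, Christodoulou, Sgouritsa and Tang \cite{CST} showed that the worst equilibrium attains about $0.8438$ of the optimum. Their analysis rests on the description of all equilibria by Baye, Kovenock and de Vries \cite{BKV}. No such description is available for general prize vectors. There, the best guarantee we are aware of, even under complete information, is the bound of $1/2$ given by smoothness and covering arguments \cite{ST,HHT}.

This paper studies the price of anarchy, the worst ratio of equilibrium welfare to optimal welfare, over all prize vectors and all numbers of agents. We measure effort by the expected prize that it would earn an additional entrant, and use the entrant's best responses to attach a value to each effort level. This value bounds both how weak a winner can be and how much a strong agent forgoes by losing. Used as a price, it splits the welfare loss into terms that can be examined one agent at a time.

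Our main result concerns environments in which each agent has a known value but is present only with some probability. We show that their price of anarchy is exactly
\[
\rho^*=1-\varphi(1)\approx 0.8434,
\]
where $\varphi$ is the power series solving $\varphi/q+\varphi'=\frac14(1+q\varphi')^2$. The worst case has one prize, one favorite and a large crowd of weaker agents. Thus, several unequal prizes create no inefficiency beyond what is possible with a single prize. Complete information is a special case, and its price of anarchy lies between $0.8433$ and $0.8438$.

We then allow the values themselves to be private. The constant $\rho^*$ remains asymptotically exact if each agent with a private value is unlikely to be present. With no restriction on the distributions, we prove a guarantee of $5/8$. We do not determine the exact constant in this last case.

The literature on heterogeneous prizes has mostly studied symmetric agents \cite{BK,MS} or large contests \cite{OS}. With finitely many asymmetric agents, equilibria have been constructed under complete information for identical prizes \cite{Siegel} and for particular prize sequences \cite{BL,Xiao}. Bulow and Levin \cite{BL} interpret the game as wage competition among firms and examine the resulting mismatch. Work on asymmetric incomplete information concentrates on one prize \cite{AL,PR}, as does the model of random participation in \cite{LLBR}. Our bounds apply to every equilibrium for every prize vector.

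There is a related literature on the first-price auction, whose price of anarchy Jin and Lu \cite{JL} showed to be $1-1/e^2$. Worst cases made of a favorite and a crowd appear in \cite{CST,HHT,JL}. Comparing bidders with a surrogate who faces all of them is central to \cite{JL} and to the short proof of Chen, Jin, Lu and Tang \cite{CJLT}, which also uses a potential function. In a contest, a winner's value can fall below the surrogate's, and an agent can win without being marginal. Our argument has to control both effects.\footnote{Other ingredients are standard. The price inequality behind Lemma \ref{lem:price} is familiar from prophet inequalities \cite{KW}, and the use of convex minorants is Myerson's ironing \cite{My}. Baranski and Goel \cite{BG} index effort by the probability of beating a rival in symmetric contests. Our variable $t$ is an asymmetric counterpart of that index.}

\section{Model}

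\subsection*{Contest environment}
There are $n$ risk-neutral agents. Agent $i$ privately learns her value $v_i\ge0$. Values are independent, and $v_i$ has a commonly known distribution $F_i$ on a bounded interval $[0,\bar v]$. An agent with value zero exerts no effort and contributes no welfare, so we think of her as absent.

\begin{definition}[Known values]
Agent $i$ has a \emph{known value} if $F_i$ is supported on $\{0,a_i\}$ for some $a_i>0$. An environment has \emph{known values} if every agent does. It has \emph{complete information} if every $F_i$ is a point mass.
\end{definition}

\subsection*{Contest}
A contest is a prize vector $w_1\ge\dots\ge w_n\ge0$. We assume $w_1>w_n$, since otherwise all allocations are efficient. Agents simultaneously choose efforts $b_i\ge0$ and are ranked by effort, with uniform tie-breaking. An agent who finishes in position $k$ has payoff $v_iw_k-b_i$. Equivalently, a present agent values the prize at $w_k$ and has marginal cost of effort $1/v_i$.

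\subsection*{Equilibrium}
We consider all Bayes-Nash equilibria, including mixed and asymmetric ones. Almost surely, each agent's effort maximizes her expected payoff given her value.

\subsection*{Efficiency}
Let $k(i)$ be the position of agent $i$, and let $v_{(1)}\ge\dots\ge v_{(n)}$ be the ordered values. As usual, effort is treated as a transfer to the organizer. Equilibrium and optimal welfare are
\[
W=\E\Big[\sum_i v_iw_{k(i)}\Big],\qquad \OPT=\E\Big[\sum_k v_{(k)}w_k\Big].
\]

\begin{definition}
The \emph{price of anarchy} of a class of environments is the infimum of $W/\OPT$ over all environments in the class with $\OPT>0$, all contests and all equilibria.
\end{definition}

\subsection*{Notation}
We set $w_{n+1}=0$ and $\delta_k=w_k-w_{k+1}$. A contest is then a sum of $n$ \emph{layers}, where layer $k$ gives $\delta_k$ to each of the top $k$ agents. We write $x_+=\max\{x,0\}$. Integrals are Lebesgue--Stieltjes integrals, and we drop the index $i$ when discussing one agent.

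\section{Equilibrium}

This section derives the properties of equilibrium that we need. We first remove ties by stretching each atom of effort into an interval of scores with the same cost.

\begin{lemma}\label{lem:score}
Consider any environment, contest and equilibrium. There are independent scores $s_i\in[0,\bar s]$ with continuous distribution functions $B_i$, and a continuous nondecreasing function $\beta$ with $\beta(0)=0$, such that:
\begin{enumerate}
\item $b_i=\beta(s_i)$, and $v_i$ is a nondecreasing function of $s_i$;
\item awarding the prizes in order of score yields welfare $W$;
\item almost surely, $s_i$ maximizes $v_iG_i(s)-\beta(s)$ on $[0,\bar s]$, where $G_i(s)$ is agent $i$'s expected prize from score $s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
A present agent chooses an effort only if ties at that effort do not affect her prize. We can therefore give her a tie-breaking priority that increases with her value. This proof and all others are given in full in the appendix.
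\end{proof}

Let $T_k$ be the $k$th highest score, which we call the \emph{threshold} of layer $k$. An additional entrant with score $s$ would receive the expected prize
\[
t(s)=\sum_k\delta_k\Pr[T_k<s].
\]
This function rises continuously from $0$ to $w_1$. Now fix an agent, and let $Y_k$ be the $k$th highest score of her rivals, with $Y_0=+\infty$ and $Y_n=-\infty$. Then
\[
G(s)=\sum_k\delta_k\Pr[Y_k<s].
\]
We also define
\[
G^+(s)=\sum_k\delta_k\Pr[Y_{k-1}<s],\qquad D=G-G^+\ge0.
\]
The term $D$ counts the layers in which she is the last winner, and $G^+$ counts those that she wins with a place to spare. Conditioning on whether she scores below the entrant gives
\begin{equation}\label{eq:t}
t=BG+(1-B)G^+,\qquad dt=B\,dG+d\nu,\qquad d\nu:=D\,dB+(1-B)\,dG^+ .
\end{equation}
In particular, $BG\le t\le G$ and $G-t=(1-B)D$.

We next describe the entrant's best responses. For $z>0$, let $\tau(z)$ be the smallest maximizer of $zt(s)-\beta(s)$. Let $\widehat C$ be the greatest convex function on $[0,w_1]$ with $\widehat C(t(s))\le\beta(s)$ for all $s$. Put $C(s)=\widehat C(t(s))$, and let $c(s)$ be the right derivative of $\widehat C$ at $t(s)$, or the left derivative if $t(s)=w_1$. We call $c(s)$ the \emph{entrant's value} at $s$. It is nonnegative and nondecreasing, and $dC=c\,dt$. We use three standard properties of convex minorants:
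\begin{itemize}
\item[(a)] $C\le\beta$, with equality at $0$ and at every $\tau(z)$.
\item[(b)] If $s<\tau(z)$, then $c(s)<z$. If $s\ge\tau(z)$, then $c(s)\ge z$ or $t(s)=w_1$. In the latter case, every $G_i$ equals $w_1$ from $s$ onward.
\item[(c)] The function $c$ is constant on every interval on which $C<\beta$.
\end{itemize}
Let $N$ be the set of scores at which $t$ equals $0$, $w_1$ or a kink of $\widehat C$. It has $dt$-measure zero. Hence, in every layer with $\delta_k>0$, the threshold almost surely lies outside $N$.

The entrant's value restricts the actual agents from both sides.

\begin{lemma}\label{lem:bounds}
Suppose score $s$ is optimal for an agent with value $v$.
\begin{enumerate}
\item For every $r\le s$ with $r\notin N$, we have $v\ge c(r)B(s)$.
\item If $0<\rho\le\kappa$ and $4\kappa\alpha\ge(\rho+\alpha)^2$, then
\[
\int_s^{\bar s}(\rho v-\kappa c)_+\,dG\le\alpha v\,(1-B(s))D(s).
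\]
\end{enumerate}
Moreover, $c\le\bar v$ everywhere.
\end{lemma}

The first part says that a winner can be much weaker than the entrant only if she is low in her own score distribution. The second says that an agent who is high in her own distribution gives up little by losing.

Finally, we charge each winner of layer $k$ the notional price $\kappa c(T_k)$. Comparing the surplus that agents obtain at these prices with the surplus they could obtain gives the following bound.

\begin{lemma}\label{lem:price}
Consider any equilibrium. Fix $\rho\in(0,1)$ and $\kappa>0$, and let $\eps=1-\rho$. Then
\[
\rho\,\OPT-W\le\sum_iJ_i,\qquad J_i=\E[j_i(v_i,s_i)],
\]
where, with $\ell(c,v)=\max\{\kappa c-v,-\eps v\}$,
\begin{equation}\label{eq:j}
j(v,s)=\ell(c(s),v)\,D(s)+\int_0^s\ell(c,v)\,dG^+ +\int_s^{\bar s}(\rho v-\kappa c)_+\,dG .
\end{equation}
\end{lemma}

We refer to the first two terms of \eqref{eq:j} as the \emph{winning terms} and to the third as the \emph{losing term}. The prize vector and the rivals enter only through functions tied together by \eqref{eq:t}. This is what allows us to treat all contests at once.

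\section{Efficiency of equilibrium}

By Lemma \ref{lem:price}, a guarantee of $\rho$ follows once we find $\kappa$ such that $J_i\le0$ for every agent. We begin with known values, where this method is exact, and then allow for private values.

\subsection{Known values}

To see where $\rho^*$ comes from, consider one unit prize, a favorite with value $1$, and a crowd of small rivals. Let $g(t)$ be the favorite's probability of winning at the effort with which a member of the crowd wins with probability $t$. The favorite is indifferent among her efforts, so this effort equals $g(t)-g(0)$. The crowd members who choose it have value $g'(t)$, and the favorite's effort is below it with probability $t/g(t)$. The welfare loss is therefore
\begin{equation}\label{eq:loss}
\Lambda(g)=\int_0^1\frac{t}{g(t)}\,g'(t)\,(1-g'(t))\,dt .
\end{equation}
The function that solves the problem of maximizing \eqref{eq:loss} is described next.

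\begin{lemma}\label{lem:phi}
There is a unique power series $\varphi(q)=\sum_{k\ge1}a_kq^k$ satisfying
\begin{equation}\label{eq:ode}
\frac{\varphi(q)}{q}+\varphi'(q)=\frac14\big(1+q\varphi'(q)\big)^2 .
\end{equation}
Its coefficients are positive, and it is continuously differentiable on $[0,1]$. Moreover, $\varphi'(1)\le0.3$ and $0.15652<\varphi(1)<0.15665$.
\end{lemma}

We define $\rho^*=1-\varphi(1)$ and $x^*(q)=(1+q\varphi'(q))/2$. By \eqref{eq:ode}, for all $q\in[0,1]$ and all real $x$,
\begin{equation}\label{eq:square}
\frac{\varphi(q)}{q}+(1-qx)\varphi'(q)-x(1-x)=\big(x-x^*(q)\big)^2 .
\end{equation}
With $q=t/g$ and $x=g'$, this shows that $t\varphi(t/g)$ grows at least as fast as the loss \eqref{eq:loss} accumulates. Equality holds when $g'=x^*(t/g)$.

Now consider an arbitrary contest and take $\kappa=1$. An agent with a known value uses that value at the top of her score distribution. By Lemma \ref{lem:bounds}, she never wins at a price above it. The proof then shows that gaps in her support, the possibility of her absence, and layers won with a place to spare cannot make her contribution larger than the favorite's. This gives our main result.

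\begin{theorem}\label{thm:known}
Consider any environment with known values. For every contest and every equilibrium,
\[
W\ge\rho^*\,\OPT .
\]
For every $\eta>0$, there is an environment with known values and an equilibrium of a single-prize contest with $W<(\rho^*+\eta)\OPT$. Hence the price of anarchy of this class is exactly $\rho^*$.
\end{theorem}

The worst case uses a strictly convex $g$, so the crowd contains many different values. If $g$ is linear, the construction in the proof works under complete information and gives back the single-prize bound of \cite{CST}.

\begin{corollary}\label{cor:complete}
The price of anarchy of complete information environments, over all prize vectors, lies between $0.8433$ and $0.8438$.
\end{corollary}

In the interpretation of Bulow and Levin \cite{BL}, $v_i$ is a firm's productivity, $w_k$ is a worker's quality and $b_i$ is a posted wage. The corollary says that mismatch destroys less than $15.7\%$ of output, whatever the distributions of productivity and quality.

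\subsection{Private values: Rare participation}

We next consider contests in which a few known competitors face a pool of occasional participants about whom little is known. When an occasional participant is present, she is near the top of her own score distribution. Both parts of Lemma \ref{lem:bounds} are then strong.

\begin{theorem}\label{thm:rare}
Let $\pi\le1/4$. Consider any environment in which each agent either has a known value or satisfies $\Pr[v_i>0]\le\pi$. For every contest and every equilibrium,
\[
W\ge(1-\pi)\rho^*\,\OPT .
\]
\end{theorem}

This class contains the examples of Theorem \ref{thm:known}. Its price of anarchy therefore converges to $\rho^*$ as $\pi\to0$. There is no restriction on the expected number of participants or on the distributions of their positive values.

\subsection{Private values: General distributions}

With general distributions, a weak type of a frequent participant can win while being far below the entrant's value. Her winning terms are then positive. We offset them by lowering the price to $\kappa=2/3$ and using the surplus of the same agent's stronger types.

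\begin{theorem}\label{thm:general}
Consider any environment with independent values. For every contest and every equilibrium,
\[
W\ge\tfrac58\,\OPT .
\]
\end{theorem}

Together with Theorem \ref{thm:known}, this places the unrestricted price of anarchy in $[5/8,\rho^*]$. We do not expect $5/8$ to be tight.

\section{Conclusion}

We have bounded the misallocation in all-pay contests uniformly over prize vectors, numbers of agents and equilibria. With known values and private participation, the price of anarchy is exactly $\rho^*$, and it is approached with a single prize. The same constant governs contests with many rarely present agents, and general independent values admit a guarantee of $5/8$.

Two questions remain open. The first is the exact constant for general independent values. The second is whether, under complete information, several prizes can do slightly worse than one. Corollary \ref{cor:complete} shows that any such difference is below $0.0005$.

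\appendix

\section{Proofs for Section 3 (Equilibrium)}

\begin{proof}[Proof of Lemma \ref{lem:score}]
Let $X_i(b)$ be agent $i$'s expected prize from effort $b$. It is nondecreasing. Optimal efforts are at most $\bar vw_1$, and value zero chooses effort zero.

Suppose $b$ is optimal for $v$ and $b'$ is optimal for $v'>v$. Adding the two optimality conditions gives $X_i(b')\ge X_i(b)$. If $b'<b$, these expected prizes are equal, and $b$ is not optimal. Hence $b'\ge b$. We can therefore realize value and effort as nondecreasing functions of a uniform quantile, independently across agents.

If $b$ is an atom of agent $i$'s effort, the quantiles that choose $b$ form an interval. Let $\xi_i\in[0,1]$ be her relative position in that interval, and put $\xi_i=0$ if her effort is not an atom. With $\mu(b)=\sum_i\Pr[b_i=b]$, define
\[
s_i=b_i+\sum_{b<b_i}\mu(b)+\xi_i\,\mu(b_i).
\]
Each effort $b\in[0,\bar vw_1]$ corresponds to a block of scores of length $\mu(b)$, and these blocks partition an interval $[0,\bar s]$. Let $\beta$ equal $b$ on the block of $b$. Then $\beta$ is continuous and nondecreasing, the scores are independent and atomless, and part 1 holds.

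Given the efforts, the $\xi_i$ of tied agents are independent and uniform. So $X_i(b)$ is the average of $G_i$ over the block of $b$, or its value there if the block is a point. The right limit $X_i(b+)$ is the value of $G_i$ at the top of the block. By considering efforts just above $b$, we see that no score gives a higher payoff than the best effort.

If $b$ is optimal for a positive value, the same deviation gives $X_i(b+)=X_i(b)$. Thus $G_i$ equals $X_i(b)$ throughout the block. Every present agent keeps her expected prize and payoff, and every absent agent has a score of cost zero. Parts 2 and 3 follow.
\end{proof}

The next lemma lets us replace an agent's own costs by $C$ inside an integral.

\begin{lemma}\label{lem:iron}
Let $Q\le\beta$ be continuous and of bounded variation on $[a,b]$, and put $S=Q-C$. Let $f$ be right-continuous and of bounded variation. Suppose $f$ is nondecreasing on every interval where $C<\beta$, and nonincreasing on every interval where $Q<\beta$. Then
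\[
\int_a^bf\,dS\le f(b)S(b)-f(a)S(a).
\]
\end{lemma}

\begin{proof}
On the relatively open set $\{S>0\}$, we have $C<Q\le\beta$, so $df\ge0$. On $\{S<0\}$, we have $Q<C\le\beta$, so $df\le0$. Hence $\int S\,df\ge0$, and integration by parts gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
\emph{Part 1.} Take $0<z<c(r)$ and put $a=\tau(z)$. Since $\widehat C$ is differentiable at $t(r)\in(0,w_1)$, property (b) gives $t(a)<t(r)\le t(s)$. The optimality of $s$ for the agent and of $a$ for the entrant imply
\[
v\,(G(s)-G(a))\ge\beta(s)-\beta(a)\ge z\,(t(s)-t(a))>0 .
\]
By \eqref{eq:t},
\begin{align*}
t(s)-t(a)={}&B(s)\,(G(s)-G(a))+(B(s)-B(a))\,D(a)\\
&+(1-B(s))\,(G^+(s)-G^+(a)).
\end{align*}
The last two terms are nonnegative, so $v\ge zB(s)$. Now let $z$ increase to $c(r)$.

By continuity, the highest point in any agent's support is optimal for her at some value at most $\bar v$. At that point $B=1$ and $t=w_1$. Part 1 then gives $c\le\bar v$ outside $N$, and hence everywhere.

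\emph{Part 2.} Assume $v>0$, and put $\sigma=\tau(\rho v/\kappa)$ and $f=(\rho v-\kappa c)_+$. By (b), the integral of $f\,dG$ beyond $\sigma$ is zero. We may therefore assume $s<\sigma$.

Let $Q=vG-vG(s)+\beta(s)$. By optimality, $Q\le\beta$, with equality at $s$. Thus $S=Q-C$ satisfies $S(s)\ge0\ge S(\sigma)$. The function $f$ is nonincreasing, and by (c) it is constant wherever $C<\beta$. Lemma \ref{lem:iron} gives
\[
\int_s^\sigma f\,dG\le\int_s^\sigma(\rho v-\kappa c)\frac cv\,dt\le\alpha\int_s^\sigma(v-c)\,dt .
\]
The second inequality holds because $\kappa x^2-(\rho+\alpha)x+\alpha\ge0$ for all $x$. Finally, using $t\le G$, property (a) and the optimality of $s$,
\begin{align*}
\int_s^\sigma(v-c)\,dt&=vt(\sigma)-C(\sigma)-vt(s)+C(s)\\
&\le vG(\sigma)-\beta(\sigma)-vt(s)+\beta(s)\\
&\le v\,(G(s)-t(s))=v\,(1-B(s))D(s).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:price}]
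Let $A_k$ be the set of agents with the $k$ highest scores, and put $p_k=\kappa c(T_k)$. In every realization,
\[
\rho\sum_{l\le k}v_{(l)}\le kp_k+\sum_i(\rho v_i-p_k)_+ .
\]
Subtracting $\sum_{i\in A_k}v_i$ gives
\[
\rho\sum_{l\le k}v_{(l)}-\sum_{i\in A_k}v_i\le\sum_{i\in A_k}\max\{p_k-v_i,-\eps v_i\}+\sum_{i\notin A_k}(\rho v_i-p_k)_+ .
\]
Multiply by $\delta_k$, sum over $k$ and take expectations. The left side becomes $\rho\,\OPT-W$.

On the right, fix an agent with score $s$. If $Y_k<s<Y_{k-1}$, she wins layer $k$ and $T_k=s$. If $Y_{k-1}<s$, she wins and $T_k=Y_{k-1}$. If $s<Y_k$, she loses and $T_k=Y_k$. Her rivals' scores are independent of her value and score, so these three cases give the three terms of \eqref{eq:j}.
\end{proof}

\section{Proofs for Section 4 (Efficiency of equilibrium)}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
Put $d_0=1$ and $d_k=ka_k$. Equation \eqref{eq:ode} is equivalent to
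\[
(k+1)a_k=\frac14\sum_{i+j=k-1}d_id_j\qquad(k\ge1).
\]
This determines positive coefficients, starting with $a_1=1/8$ and $a_2=1/48$.

Let $Z_K=\sum_{k=0}^Kd_k$. Summing the recursion up to $K+1$ gives $Z_{K+1}-1+a_1\le Z_K^2/4$. By induction, $Z_K\le1.3$ for all $K$. Hence $\varphi$ is continuously differentiable on $[0,1]$, and $Z:=1+\varphi'(1)\le1.3$. At $q=1$, equation \eqref{eq:ode} reads $\varphi(1)=(1-Z/2)^2$.

The first ten coefficients, rounded to seven decimals, are
\[
\begin{array}{lllll}
0.1250000,&0.0208333,&0.0061849,&0.0023763,&0.0010577,\\
0.0005178,&0.0002710,&0.0001490,&0.0000851,&0.0000501.
\end{array}
\]
Their sum lies in $(0.15652,0.15653)$, and $Z_{10}>1.20747$. Therefore $Z=2-2\sqrt{\varphi(1)}<1.20875$. The remaining coefficients sum to at most $(Z-Z_{10})/11<0.00012$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Take $\kappa=1$, $\rho=\rho^*$ and $\eps=\varphi(1)$. Steps 1 to 3 show that $J\le0$ for any agent with a known value, whatever her rivals' distributions. The guarantee then follows from Lemma \ref{lem:price}. Steps 4 and 5 show that it is tight.

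\medskip\noindent\textbf{Step 1: Simplifying $J$.}
By part 1 of Lemma \ref{lem:bounds}, an absent agent almost surely wins only at price zero, so her contribution is zero. We may thus assume that the agent is present with positive probability. Rescale values and efforts so that her positive value is $1$.

Let $a$ be the lowest point in the support of her score when present. Then $B_0:=B(a)$ is her probability of absence. Both $a$ and the top of her support are optimal for value $1$. Applying part 1 of Lemma \ref{lem:bounds} at the top shows that $c\le1$ at almost every threshold at which she wins.

Put $\sigma=\tau(\rho)$. At those winning thresholds, $\ell(c,1)$ equals $-\eps$ below $\sigma$ and is nonpositive above $\sigma$. If $\sigma\le a$, the losing term vanishes and $J\le0$. Suppose $a<\sigma$. By \eqref{eq:t}, the expected prize that she wins when present, at thresholds below $\sigma$, is
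\[
(1-B_0)G^+(a)+\int_a^\sigma d\nu=t(\sigma)-B_0G(a)-\int_a^\sigma B\,dG .
\]
Her expected losing term is $\int_a^\sigma(B-B_0)(\rho-c)_+\,dG$. Hence
\begin{equation}\label{eq:J1}
J\le-\eps t(\sigma)+\eps B_0G(a)+\int_a^\sigma f\,dG,\qquad f=\eps B+(B-B_0)(\rho-c)_+ .
\end{equation}

\medskip\noindent\textbf{Step 2: Replacing $G$ by a convex function of $t$.}
Let $u$ be her equilibrium payoff when present, and define
\[
Q=G-u,\qquad g=u+C,\qquad S=Q-C=G-g .
\]
We have $Q\le\beta$, with equality exactly at her optimal scores. On an interval of $[a,\sigma]$ where $Q<\beta$, the function $B$ is constant, so $f$ is nonincreasing. On an interval where $C<\beta$, the function $c$ is constant, so $f$ is nondecreasing. Also $f\ge0$, $f(a)=\eps B_0$ and $S(\sigma)\le0$. Lemma \ref{lem:iron} gives
\[
\int_a^\sigma f\,dS\le-\eps B_0\,(G(a)-g(a)).
\]
Substitute this into \eqref{eq:J1}, using $dG=dS+c\,dt$ and $dg=c\,dt$. Since $f-\eps B_0=(B-B_0)(1-c)$ on $[a,\sigma)$, we obtain
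\begin{equation}\label{eq:J2}
J\le-\eps\,\big(t(\sigma)-B_0g(\sigma)\big)+\int_a^\sigma(B-B_0)\,c\,(1-c)\,dt .
\end{equation}

We next claim that
\begin{equation}\label{eq:sandwich}
Bg\le t\le g\quad\text{on }[a,\sigma].
\end{equation}
For the second inequality, note that $t-u\le G-u\le\beta$ at all scores. So $t-u$ is an affine minorant, and $t-u\le C$. For the first, at optimal scores we have $G=u+\beta\ge g$, and therefore $t\ge BG\ge Bg$. On each interval of nonoptimal scores, $B$ is constant and $d(t-Bg)=(1-Bc)\,dt\ge0$. Since $a$ is optimal, the claim follows.

\medskip\noindent\textbf{Step 3: The potential.}
If $t(\sigma)=t(a)$, then \eqref{eq:J2} and \eqref{eq:sandwich} give $J\le0$. Otherwise $g(a)>0$. Indeed, $g(a)=0$ would imply $t(a)=0$ and $g(\sigma)\le\rho t(\sigma)<t(\sigma)$, contradicting \eqref{eq:sandwich}.

Put $q=t/g$, so that $B_0\le B\le q\le1$, and define
\[
V=(t-B_0g)\,\varphi(q)\ge0 .
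\]
This is a Lipschitz function of $t$. Using $dq/dt=(1-qc)/g$ and then \eqref{eq:square}, almost everywhere
\begin{align*}
\frac{dV}{dt}&=(q-B_0)\Big[\frac{\varphi(q)}q+(1-qc)\varphi'(q)\Big]+B_0(1-qc)\frac{\varphi(q)}q\\
&\ge(q-B_0)\,c\,(1-c)\ge(B-B_0)\,c\,(1-c).
\end{align*}
The integral in \eqref{eq:J2} is therefore at most $V(\sigma)\le\varphi(1)\,(t(\sigma)-B_0g(\sigma))$. Since $\eps=\varphi(1)$, we conclude that $J\le0$.

\medskip\noindent\textbf{Step 4: A family of equilibria.}
Let $g$ now be any piecewise linear function on $[0,1]$ with $g(1)=1$, breakpoints $0=t_0<\dots<t_R=1$ and slopes $0<x_1<\dots<x_R<1$. Define
\[
u=g(0)>0,\qquad e_j=g(t_j)-u,\qquad L(b)=u+b,\qquad L_j=L(e_j).
\]
On $[0,1-u]$, let $h(b)=g^{-1}(u+b)$. This function is concave, with slope $1/x_j$ on $[e_{j-1},e_j]$.

There is one unit prize, a favorite with value $1$, and $R$ groups of $M$ agents each. A member of group $j$ is absent with probability $(L_{j-1}/L_j)^{1/M}$. Otherwise she has value $y_j=x_jL_j^{-1/M}$ and mixes on $[e_{j-1},e_j]$. On that interval, her unconditional effort distribution function is $(L(b)/L_j)^{1/M}$. The favorite uses the distribution function
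\[
H(b)=h(b)\,L(b)^{1/M-1}.
\]
This rises continuously from $0$ to $1$, because $g'\le1\le g/t$ makes $h/L=t/g$ nondecreasing.

The highest effort in the groups has distribution function $L$. So the favorite earns $u$ from every effort in $(0,1-u]$, and no more elsewhere.

On her own interval, a present member of group $j$ wins with probability $h(b)L_j^{1/M}$. Her payoff $x_jh(b)-b$ is constant there, and by concavity this constant is the maximum of $x_jh(b)-b$. For $b<e_{j-1}$, she wins with probability
\[
h(b)\,\big(L(b)L_j/L_{j-1}\big)^{1/M}\le h(b)L_j^{1/M},
\]
so a downward deviation is not profitable. For $e_j<b\le1-u$, her payoff is
\[
x_jh(b)\,\big(L(b)/L_j\big)^{1/M}-b\le x_jh(b)-b+\frac{b-e_j}{Mu}.
\]
Beyond $e_j$, the function $x_jh(b)-b$ falls at a rate of at least $1-x_j/x_{j+1}>0$. An upward deviation is thus unprofitable for large $M$. Efforts above $1-u$ are dominated, so the profile is an equilibrium.

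For large $M$, every $y_j$ is below $1$, and $\OPT=1$. As $M\to\infty$,
\[
\OPT-W=\sum_j(1-y_j)\int_{e_{j-1}}^{e_j}H(b)\,db\;\longrightarrow\;\sum_j(1-x_j)\int_{e_{j-1}}^{e_j}\frac{h(b)}{L(b)}\,db=\Lambda(g).
\]

\medskip\noindent\textbf{Step 5: The worst case.}
Solve $g'=x^*(t/g)$ backward from $g(1)=1$. The function $x^*$ is continuous and strictly increasing, with values in $[0.5,0.65]$. A solution therefore exists on $[0,1]$ and satisfies $g(t)\ge0.35+0.65t\ge t$. Along it, $q=t/g$ is strictly increasing, so $g$ is strictly convex. By \eqref{eq:square},
\[
\frac d{dt}\big[t\varphi(q)\big]=\varphi(q)+q(1-qg')\varphi'(q)=q\,g'(1-g').
\]
Hence $\Lambda(g)=\varphi(1)$. The piecewise linear interpolants of $g$ satisfy the hypotheses of Step 4. As the mesh shrinks, they and their slopes converge uniformly, so their losses converge to $\varphi(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
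The lower bound follows from Theorem \ref{thm:known} and Lemma \ref{lem:phi}. For the upper bound, take $R=1$ and $g(t)=u+(1-u)t$ in Step 4. A present group member earns zero, which is also her payoff from effort zero. We may therefore give the absent types the value $y_1$ and leave their effort at zero. This is an equilibrium under complete information with the same welfare. Its loss tends to
\[
\Lambda(g)=u\Big(1+\frac{u\ln u}{1-u}\Big),
\]
which exceeds $0.1562$ at $u=0.43$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Take $\kappa=1$ and $\rho=\rho^*$. Agents with known values have $J\le0$ by Steps 1 to 3 above. Consider any other agent. She contributes zero when absent. When she is present, her score almost surely satisfies $B(s)\ge1-\pi$.

Suppose $\rho v>c(s)$. Her winning terms then sum to $-\eps vG(s)$. Part 2 of Lemma \ref{lem:bounds} applies with $\alpha=2/5$, since $(\rho+2/5)^2<8/5$. It bounds her losing term by $\frac25\pi vG(s)\le vG(s)/10$. As $\eps>1/10$, we get $j(v,s)\le0$.

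Suppose instead that $\rho v\le c(s)$. Her losing term is zero. Part 1 of Lemma \ref{lem:bounds} gives $c\le v/(1-\pi)$ at almost every threshold at which she wins. Thus $j(v,s)\le\frac{\pi}{1-\pi}vG(s)$.

Summing over agents, Lemma \ref{lem:price} yields $\rho^*\OPT-W\le\frac{\pi}{1-\pi}W$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\kappa=2/3$, $\rho=5/8$ and $\eps=3/8$. Fix an agent, and let $s^*$ be the top of her support. We show that $J\le0$.

\medskip\noindent\textbf{Step 1: Her own convex minorant.}
Let $\widehat P$ be the greatest convex function on $[w_n,w_1]$ with $\widehat P(G(s))\le\beta(s)$ for all $s$, and put $P(s)=\widehat P(G(s))$. If $s$ is optimal for value $v$, then $P(s)=\beta(s)$ and $v$ is a subgradient of $\widehat P$ at $G(s)$. For $s<s^*$, define
\[
y(s)=\min\Big\{\widehat P'_+(G(s)),\ \inf\{z:F(z)>B(s)\}\Big\},
\]
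where $\widehat P'_+$ is the right derivative and $\widehat P'_+(w_1)=\infty$. Set $y(s^*)=y(s^*-)$.

The function $y$ is bounded, nondecreasing and right-continuous. Almost surely, her value is at least $y(r)$ for every $r$ up to her score. The infimum in the definition is the lowest value among types scoring above $s$. It is therefore at least the left derivative of $\widehat P$ at $G(s)$, and so $dP=y\,dG$ on $[0,s^*]$.

On an interval where $P<\beta$, no score is optimal, so $B$ is constant. The right derivative is constant there too, as in property (c). Hence $y$ is constant on such an interval. Finally, $S=P-C$ satisfies $S(0)=0$ and $S(s^*)\ge0$. By \eqref{eq:t},
\begin{equation}\label{eq:dS}
dS=(y-cB)\,dG-c\,d\nu .
\end{equation}

\medskip\noindent\textbf{Step 2: A bound for each type.}
Consider value $v$ with score $s$, and write $q=B(s)$. Define
\[
\lambda(r)=\max\big\{\tfrac23c(r)-v,\ -\tfrac13vq\big\}.
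\]
Clearly $\ell(c(r),v)\le\lambda(r)$. If $\rho v\le\kappa c(s)$, the losing term in \eqref{eq:j} is zero. Otherwise $\ell(c(s),v)=-\eps v$, and part 2 of Lemma \ref{lem:bounds} applies with $\alpha=\eps$, because $4\kappa\eps=1=(\rho+\eps)^2$. In that case, the first and third terms of \eqref{eq:j} sum to at most $-\eps vqD(s)\le\lambda(s)D(s)$. In both cases,
\[
j(v,s)\le\lambda(s)D(s)+\int_0^s\lambda\,dG^+ .
\]

Let $m=\max\{y,c\}$. For $r\le s$ outside $N$, we have $v\ge y(r)$ and, by part 1 of Lemma \ref{lem:bounds}, $v\ge c(r)q$. We claim that, with all functions evaluated at $r$,
\begin{equation}\label{eq:point}
\lambda\le\tfrac23(c-y)_+-\tfrac13mq .
\end{equation}
If $y\ge c$, then $\frac23c-v\le-\frac13v$, so $\lambda=-\frac13vq\le-\frac13yq$. If $y<c$, then $v\ge\frac23y+\frac13cq$ bounds the first entry of $\lambda$. For the second entry, $-\frac13vq\le-\frac13yq\le\frac23(c-y)-\frac13cq$. This proves \eqref{eq:point}.

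\medskip\noindent\textbf{Step 3: Integrating over types.}
The quantile $q$ is uniform. At threshold $r$, the $dG^+$ term collects the types with $q\in[B(r),1]$. With all integrals over $[0,s^*]$, inequality \eqref{eq:point} gives
\[
J\le\int\tfrac23(c-y)_+\,d\nu-\int\tfrac13mBD\,dB-\int\tfrac16m(1-B^2)\,dG^+ .
\]
Define $K=\frac16(1-B^2)D$ and $\Omega=\frac23(c-y)_+/c$, with $\Omega=0$ where $c=0$. Then
\[
dK=\tfrac16(1-B^2)(dG-dG^+)-\tfrac13BD\,dB .
\]
Combining this with \eqref{eq:dS},
\begin{equation}\label{eq:three}
J\le\int m\,dK-\int\Omega\,dS+\int\Big[\Omega\,(y-cB)-\tfrac16m(1-B^2)\Big]dG .
\end{equation}
We show that each of the three terms is nonpositive.

For the first term, $m$ is nonnegative and nondecreasing, $K\ge0$, and $K(s^*)=0$. Integration by parts gives $\int m\,dK\le0$.

For the second term, take $\eta>0$ and apply Lemma \ref{lem:iron} with $Q=P$ and
\[
f=-\tfrac23(c-y)_+/(c+\eta).
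\]
This function has bounded variation. It is nondecreasing wherever $c$ is constant and nonincreasing wherever $y$ is constant, so the hypotheses hold. We obtain $\int f\,dS\le f(s^*)S(s^*)\le0$. Letting $\eta\to0$, dominated convergence gives $-\int\Omega\,dS\le0$.

For the third term, the integrand is nonpositive if $y\ge c$. If $y<c$, then $m=c$ and
\[
\Omega\,(y-cB)=\tfrac23c\Big(1-\frac yc\Big)\Big(\frac yc-B\Big)\le\tfrac16c(1-B)^2\le\tfrac16c(1-B^2).
\]
Thus \eqref{eq:three} gives $J\le0$ for every agent, and Lemma \ref{lem:price} completes the proof.
\end{proof}

\end{document}
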